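\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\mc}{\mathcal}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{\,\mathrm{d}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\PP}{\mathcal{P}}
\renewcommand{\AA}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

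\begin{document}

\title[From phase-field tumor models to the Lifshitz--Slyozov equation]{A rigorous derivation of the Lifshitz--Slyozov equation from planar phase-field models of tumor growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a planar Cahn--Hilliard system with proliferation, apoptosis and nutrient consumption, for a tumor made of many small nodules. We let the interface width and the volume fraction vanish together, while the number of nodules may diverge. For well-prepared data we prove that the nodules stay circular and that their sizes converge to the unique solution of a Lifshitz--Slyozov system. The convergence holds on every bounded time interval, through an unbounded number of extinctions, and nothing is assumed about the solutions at positive times. Without source terms, the result derives the Lifshitz--Slyozov theory of Ostwald ripening directly from the Cahn--Hilliard equation.
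\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Diffuse interface models describe a tumor by a phase variable $\varphi$, close to $1$ in the tumor and to $0$ in the host tissue. It obeys a Cahn--Hilliard equation whose source depends on a nutrient $\sigma$ \cite{GLSS,WLFC}. A main reason for preferring these models to free boundary problems is that they remain meaningful when the tumor changes topology. Yet this is the situation in which least is known about their behavior for small interface width $\eps$.

Rigorous sharp interface limits are mostly of two kinds. Those based on asymptotic expansions \cite{ABC,FTW} identify the limit, but stop at its first singularity. Those based on compactness, starting with \cite{Chen}, pass through singularities, but only give subsequential convergence to a varifold solution. Riva and Rocca \cite{RR} carried out the second program for two tumor models, up to the time when one phase disappears. For the source terms considered below (their Problem H) they need a condition forcing the sources to vanish in both pure phases, so that growth is absent from the limit. Even for the Mullins--Sekerka flow and a stronger notion of weak solution, uniqueness is known as long as a classical solution exists \cite{FHLS}. Outside radial symmetry \cite{Stoth}, these theories do not say what the diffuse model does after its topology has changed.

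The basic example is a dilute family of droplets, or a multifocal tumor. Large droplets grow at the expense of small ones, which vanish one after another. Lifshitz and Slyozov \cite{LS} and Wagner \cite{Wagner} proposed in 1961 a kinetic equation for the size distribution in this process, called Ostwald ripening. Size-structured equations are also used for metastatic colonies \cite{IKS}. The rigorous derivations known to us all start from a sharp interface model. Niethammer \cite{N99} and Niethammer and Otto \cite{NO1,NO2} treat particles constrained to be balls; the planar result \cite{NO1} is the closest to ours. Alikakos, Fusco and Karali \cite{AF,AFK} obtain the equations for the radii of finitely many almost spherical particles from the Mullins--Sekerka flow. For the Cahn--Hilliard equation itself there are formal derivations, such as \cite{GC}, one-sided bounds on the coarsening rate \cite{CNO,KO}, and a static theory of droplet formation \cite{BGLN,CCELM}.\medskip

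In this paper we pass directly from the phase-field model to the kinetic equation. Taking the size of a nodule as the unit of length, we consider
\begin{equation}\label{eq:diffuse}
\begin{cases}
\dot\varphi^\eps-m\Delta\mu^\eps=(\PP\sigma^\eps-\AA)H(\varphi^\eps),\qquad \mu^\eps=-\eps\Delta\varphi^\eps+\frac1\eps F'(\varphi^\eps),\\
\beta\eps\,\dot\sigma^\eps-m\Delta\sigma^\eps=-\CC\sigma^\eps H(\varphi^\eps),
\end{cases}
\end{equation}
on a flat two-dimensional square torus $\T$ which initially contains $N$ nodules. Here $F$ is a double-well potential, $H$ interpolates between $H(0)=0$ and $H(1)=1$, and $\PP,\AA,\CC$ are the rates of proliferation, apoptosis and consumption. This is Problem H of \cite{RR}, in a different scaling:
\begin{equation}\label{eq:scaling}
|\T|=\frac{\alpha N}{\eps},\qquad m=\frac{|\log\eps|}{4\pi},\qquad N\log N=o(|\log\eps|).
\end{equation}
The first relation says that the mass in the nodules is comparable to the mass dissolved in the host. For $N=1$ it is the critical scaling of \cite{BGLN,CCELM}. The second only fixes the unit of time. The third keeps the torus smaller than the screening length. For $N\gtrsim|\log\eps|$ one no longer expects a spatially uniform mean field \cite{NO1,NO2}.

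We prove that the distribution $\nu_t$ of the areas $v>0$ of the nodules, the mean chemical potential $u$ and the mean nutrient $s$ solve, in the limit,
\begin{equation}\label{eq:LS}
\begin{cases}
\partial_t\nu+\partial_v\Big(\big(u-\frac{\kappa}{\sqrt v}+\Gamma(v,s)\big)\nu\Big)=0,\smallskip\\
\frac{\mathrm d}{\mathrm dt}\big(\alpha u+\int v\d\nu\big)=\int\Gamma(v,s)\d\nu,\qquad
\alpha\beta\,\dot s=-\CC\int n(v,s)\d\nu,
\end{cases}
\end{equation}
where $\kappa$ is proportional to the surface tension and
\[
n(v,s):=\frac{sv}{1+\CC v},\qquad \Gamma(v,s):=\PP n(v,s)-\AA v.
\]
The limit is unique and holds for all times, also after the tumor has disappeared. If $\PP=\AA=0$, the change of variables $x'=x/\eps$, $t'=mt/\eps^3$ turns the first line of \eqref{eq:diffuse} into $\dot\varphi=\Delta(-\Delta\varphi+F'(\varphi))$ with mean value of order $\eps$, and \eqref{eq:LS} becomes the classical planar Lifshitz--Slyozov equation. To our knowledge the result is new in this case too.

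The main difficulty is that the energy balance is available only on the whole torus. Energy released by one nodule could be spent on splitting another, and a nodule of area $v$ evolves on the time scale $v^{3/2}$. When $N$ is large there are typically very small nodules at all times, so a stability estimate around a smooth flow has no uniform constant.

We therefore compare the solution with no reference flow. We cover $\T$ by large discs, called cells, and measure the content of a cell by a normalized $H^{-1}$ norm $V$ of $\varphi^\eps$. This quantity is regular in time, and in the plane it reduces to the area for a single nodule of any shape. Its derivative is given by a virial identity. The isoperimetric inequality then shows that, when $V$ is small, \emph{every} configuration in the cell shrinks at least as fast as a disc. Hence the singular terms in the evolution of the isoperimetric deficit have a sign, and Gr\"onwall's lemma applies across extinctions.

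The use of a modulated energy follows the analysis of Ginzburg--Landau vortices in \cite{Serfaty}. The comparison of energy with a negative norm comes from \cite{CNO,KO}, and averaging over translated cells is a classical device \cite{CLY}. Our argument depends on the logarithmic capacity of the plane. We do not treat three dimensions or Wagner's variant $\alpha=0$, and we obtain no rate of convergence.\bigskip

\noindent\textbf{Plan of the paper.} Section~\ref{sec:setting} contains the assumptions, the uniqueness proof for \eqref{eq:LS} and the main result, Theorem~\ref{thm:main}. In Section~\ref{sec:cells} we prove uniform bounds and describe a single cell at a fixed time. In Section~\ref{sec:limit} we estimate the deficit and pass to the limit.

\section*{Notation and preliminaries}

We write $[f]$ for the mean of $f$ over $\T$, $\|\cdot\|_p$ for the norm of $L^p(\T)$ and $f^+$ for the positive part. The disc with center $y$ and radius $r$ is $B(y,r)$, while $\D(y,v)$ is the disc with center $y$ and \emph{area} $v$. We set
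\[
F(r):=\tfrac12r^2(1-r)^2,\quad e^\eps(\varphi):=\frac\eps2|\nabla\varphi|^2+\frac{F(\varphi)}\eps,\quad \gamma:=\int_0^1\sqrt{2F}\d r,\quad\kappa:=\gamma\sqrt\pi,
\]
so that a disc of area $v$ has surface energy $2\kappa\sqrt v$.\medskip

\noindent\textbf{Planar sets of finite perimeter.} Up to a null set, a bounded set $A\subset\R^2$ of finite perimeter is a disjoint union of at most countably many components $A_j$, with $\sum_j\Per A_j=\Per A$ and $2\diam A_j\le\Per A_j$; see \cite{ACMM}. We also use the quantitative isoperimetric inequality \cite{FMP}:
\begin{equation}\label{eq:FMP}
\min_y|A\triangle\D(y,|A|)|^2\le C|A|^{3/2}\big(\Per A-2\sqrt{\pi|A|}\big).
\end{equation}

\noindent\textbf{Diffuse interfaces.} If $\mu=-\eps\Delta\varphi+F'(\varphi)/\eps$ and $\Xi$ is a smooth vector field with compact support, integration by parts gives
\begin{equation}\label{eq:stress}
\int\nabla\Xi:\big(e^\eps(\varphi)I-\eps\nabla\varphi\otimes\nabla\varphi\big)\d x=\int\varphi\div(\mu\Xi)\d x.
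\end{equation}
We need the following part of the main theorem of Tonegawa \cite{Ton}.

\begin{thmA}
Let $B\subset\R^2$ be a disc and let $\varphi^\eps\in H^3(B)$, for a sequence $\eps\to0$. Assume that $\|\varphi^\eps\|_{L^\infty(B)}$, $\int_Be^\eps(\varphi^\eps)$ and $\|{-\eps}\Delta\varphi^\eps+F'(\varphi^\eps)/\eps\|_{H^1(B)}$ are bounded. Then:
\begin{itemize}
\item[(i)] $\frac\eps2|\nabla\varphi^\eps|^2-\frac1\eps F(\varphi^\eps)\to0$ in the sense of distributions;
\item[(ii)] if $\int_Be^\eps(\varphi^\eps)\to0$, then $\dist(\varphi^\eps,\{0,1\})\to0$ locally uniformly in $B$.
\end{itemize}
\end{thmA}

\section{Setting and main results}\label{sec:setting}

We fix $\alpha,\beta>0$ and $\PP,\AA,\CC\ge0$. The function $H\colon\R\to[0,1]$ is Lipschitz and of class $C^2$, with $H(0)=0$ and $H(1)=1$. The integer $N=N_\eps\ge1$, the torus $\T$ and the mobility $m$ satisfy \eqref{eq:scaling}. We fix $\rho\in(0,\sqrt\alpha/8]$ and put
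\[
\ell:=\rho\,\eps^{-1/2},\qquad\Lambda:=2\pi m=\log\ell+O(1).
\]
Distinguishing the cases $N\le\sqrt\Lambda$ and $N>\sqrt\Lambda$, we see that \eqref{eq:scaling} implies
\begin{equation}\label{eq:N}
N\log\Lambda=o(\Lambda).
\end{equation}

\subsection{Diffuse interface model}
Let $\varphi_0^\eps\in H^3(\T)$ and $\sigma_0^\eps\in H^1(\T)$, with $0\le\sigma_0^\eps\le1$. Then \eqref{eq:diffuse} has a unique global strong solution; see \cite{GLR} and \cite[Section~1]{RR}, where Neumann conditions are used, the periodic case being the same. For every $T>0$ it satisfies $0\le\sigma^\eps\le1$,
\[
\varphi^\eps,\sigma^\eps\in H^1(0,T;L^2),\quad\mu^\eps,\sigma^\eps\in L^2(0,T;H^2),\quad\varphi^\eps\in L^\infty(0,T;H^2)\cap L^2(0,T;H^3),
\]
and the energy $E^\eps(t):=\int_\T e^\eps(\varphi^\eps(t))\d x$ obeys
\begin{equation}\label{eq:EB}
\dot E^\eps=-m\|\nabla\mu^\eps\|_2^2+\int_\T\mu^\eps S\d x,\qquad S:=(\PP\sigma^\eps-\AA)H(\varphi^\eps).
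\end{equation}

The initial tumor is described by centers $x_1,\dots,x_N\in\T$ and areas $v_1,\dots,v_N\in(0,v_*]$. They may depend on $\eps$, while $v_*$ does not. We assume that, for a probability measure $\nu_0$ on $[0,v_*]$ and constants $u_0\in\R$, $s_0\in[0,1]$, as $\eps\to0$,
\begin{subequations}\label{eq:data}
\begin{gather}
|x_i-x_j|\ge4\ell\ \text{ for }i\ne j,\qquad\frac1N\sum_i\delta_{v_i}\overset{*}{\rightharpoonup}\nu_0,\qquad[\sigma_0^\eps]\to s_0,\label{eq:data1}\\
\Big|\{\varphi_0^\eps>\tfrac12\}\,\triangle\,\bigcup_i\D(x_i,v_i)\Big|=o(\sqrt N),\label{eq:data2}\\
\frac1N\int_\T\varphi_0^\eps\d x\to\alpha u_0+\int v\d\nu_0,\qquad\frac{E^\eps(0)}N\to\frac\alpha2u_0^2+\int2\kappa\sqrt v\d\nu_0.\label{eq:data3}
\end{gather}
\end{subequations}
Such data exist for all $(\nu_0,u_0,s_0)$ if $N\to\infty$. One places the $x_i$ on a grid, surrounds each disc by the optimal transition profile, and adds the constant $\eps u_0$.

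\subsection{Kinetic model}
Let $u\colon[0,T]\to\R$ and $s\colon[0,T]\to[0,1]$ be continuous. The right-hand side of
\begin{equation}\label{eq:ODE}
\dot X=u-\kappa X^{-1/2}+\Gamma(X,s)
\end{equation}
is negative for small $X>0$. Hence for each $v\ge0$ there is exactly one continuous function $X(\cdot,v)\ge0$ which starts at $v$ and solves \eqref{eq:ODE} wherever it is positive. Once it reaches $0$ it stays there. We call $X$ the flow of $(u,s)$.

\begin{defi}\label{def:LS}
A solution of \eqref{eq:LS} with data $(\nu_0,u_0,s_0)$ is a pair $(u,s)$ as above whose flow satisfies, for all $t$ and with $\nu_t:=X(t,\cdot)_\#\nu_0$,
\begin{equation}\label{eq:balance}
\begin{aligned}
\alpha u(t)+\int v\d\nu_t&=\alpha u_0+\int v\d\nu_0+\int_0^t\!\!\int\Gamma(v,s(\tau))\d\nu_\tau\d\tau,\\
\alpha\beta s(t)&=\alpha\beta s_0-\CC\int_0^t\!\!\int n(v,s(\tau))\d\nu_\tau\d\tau.
\end{aligned}
\end{equation}
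\end{defi}

The measures $\nu_t$ then solve the transport equation in \eqref{eq:LS} in the sense of distributions on $\{v>0\}$, and $\nu_t(\{0\})$ is the fraction of extinct nodules. This Lagrangian viewpoint is that of Niethammer and Pego \cite{NP}. We include the short proof of uniqueness for our system.

\begin{prop}\label{prop:unique}
Every flow is continuous on $[0,T]\times[0,v_*]$, and \eqref{eq:LS} has at most one solution with given data.
\end{prop}
\begin{proof}
We have $X=(Z^+)^{2/3}$, where $Z(0)=v^{3/2}$ and
\[
\tfrac23\dot Z=u(Z^+)^{1/3}-\kappa+Z^+\Big(\frac{\PP s}{1+\CC(Z^+)^{2/3}}-\AA\Big).
\]
The function $Z$ is bounded, and $\dot Z\le-\kappa$ when $Z$ is below a fixed positive number. So, for $p\in(0,1)$ and every interval $I=[t_0,t_0+\tau]\subset[0,T]$,
\begin{equation}\label{eq:transversal}
\int_{I\cap\{Z>0\}}Z^{-p}\d t\le C\tau^{1-p}.
\end{equation}
Let $Z_1,Z_2$ correspond to $(u_1,s_1)$, $(u_2,s_2)$, and put $h:=|u_1-u_2|+|s_1-s_2|$. If $\max(Z_1,Z_2)>0$, then $|(Z_1^+)^p-(Z_2^+)^p|\le\max(Z_1,Z_2)^{p-1}|Z_1-Z_2|$. Gr\"onwall's lemma and \eqref{eq:transversal} give
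\[
\sup_I|Z_1-Z_2|\le C|Z_1(t_0)-Z_2(t_0)|+C\int_Ih\d t,
\]
and continuity follows. If two solutions agree up to $t_0$, we use \eqref{eq:transversal} again to obtain $\int_I|X_1-X_2|\d t\le C\tau^{2/3}\int_Ih\d t$, uniformly in $v$. Now \eqref{eq:balance} yields $\int_Ih\d t\le C\tau^{2/3}\int_Ih\d t$. Thus $h=0$ on $I$ for small $\tau$.
\end{proof}

\subsection{Main results}

\begin{thm}[\textbf{Lifshitz--Slyozov limit}]\label{thm:main}
Assume \eqref{eq:scaling} and \eqref{eq:data}. Then \eqref{eq:LS} has a unique solution $(u,s)$ on $[0,\infty)$ with data $(\nu_0,u_0,s_0)$. Let $X$ be its flow. For every $T>0$ the following limits hold as $\eps\to0$, uniformly in $t\in[0,T]$:
\begin{itemize}
\item[(I)] there are points $y_i^\eps(t)\in B(x_i,2\ell)$ such that
\[
\frac1N\Big|\{\varphi^\eps(t)>\tfrac12\}\,\triangle\,\bigcup_{i=1}^N\D\big(y_i^\eps(t),X(t,v_i)\big)\Big|\to0;
\]
\item[(II)] $[\mu^\eps(t)]\to u(t)$ and $[\sigma^\eps(t)]\to s(t)$;
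\item[(III)] $\displaystyle\frac{E^\eps(t)}N\to\frac\alpha2u(t)^2+\int2\kappa\sqrt v\d\nu_t$.
\end{itemize}
\end{thm}

Thus splitting, merging and nucleation affect only a vanishing fraction of the mass. By (III), hidden interfaces carry no energy in the limit.

\begin{rmk}
The theorem can cover the extinction of almost all nodules. Let $\PP=\AA=0$ and $0<v<v'<\max\operatorname{supp}\nu_0$. By \eqref{eq:balance}, $u$ is nondecreasing wherever it is negative. So $\int v\d\nu_t$ is bounded, and hence so is $X(t,v')$, because $X(t,\cdot)$ is monotone. By \eqref{eq:ODE}, the gap $X(t,v')-X(t,v)$ grows exponentially while $X(t,v)>0$. Therefore $X(\cdot,v)$ vanishes in finite time.
\end{rmk}

\begin{rmk}
The factor $1/(1+\CC v)$ expresses that each nodule depletes the nutrient around itself. If $\AA,\CC>0$, the velocity in \eqref{eq:LS} is decreasing for large $v$. Ripening is then reversed among large nodules, whose sizes approach each other.
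\end{rmk}

\section{Uniform bounds and local structure}\label{sec:cells}

From now on the assumptions of Theorem~\ref{thm:main} hold, $T$ is fixed and $\eps$ is small. We write $\varphi,\mu,\sigma,e$ for $\varphi^\eps,\mu^\eps,\sigma^\eps,e^\eps(\varphi^\eps)$. Constants $C$ do not depend on $\eps$, on $t\in[0,T]$, or on the cell $z$ introduced below. The symbol $o(1)$ denotes a quantity that vanishes with $\eps$, uniformly in $t$ and $z$, when all other parameters are fixed.

\subsection{Uniform bounds}
We set $\lambda:=\eps^{1/4}$ and
\begin{gather*}
\chi:=\one_{\{\varphi>1/2\}},\qquad e_I:=e\,\one_{\{|\varphi|>\lambda\}},\qquad u^\eps:=[\mu],\qquad s^\eps:=[\sigma],\\
\mc E:=\frac{E^\eps}N,\qquad c:=\frac1N\int_\T\varphi,\qquad\mc M:=\frac1N\int_\T\chi,\qquad\mc D(f):=\frac mN\|\nabla f\|_2^2.
\end{gather*}
Since $F''(0)=F''(1)=1$ and $H$ has extrema at $0$ and $1$, we have pointwise
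\begin{equation}\label{eq:pointwise}
|\varphi-\chi|^2+|H(\varphi)-\chi|+|F'(\varphi)-(\varphi-\chi)|\le CF(\varphi)\le C\eps e.
\end{equation}

\begin{lemma}\label{lem:bounds}
The quantities $\mc E$, $c$, $\mc M$, $u^\eps$, $\|S\|_1/N$ and $\int_0^T(\mc D(\mu)+\mc D(\sigma))\d t$ are uniformly bounded. Moreover,
\begin{equation}\label{eq:bulk}
\alpha u^\eps=c-\mc M+o(1),\qquad\mc E\ge\frac1N\int_\T e_I+\frac\alpha2(u^\eps)^2-o(1).
\end{equation}
\end{lemma}
\begin{proof}
We have $\eps\int\mu=\int F'(\varphi)$ and $\eps|\T|=\alpha N$. By \eqref{eq:pointwise} and the Cauchy--Schwarz inequality,
\[
\alpha u^\eps=c-\mc M+O(\eps\mc E),\qquad|c-\mc M|\le C\sqrt{\mc E},\qquad\tfrac1N\|H(\varphi)\|_1\le|c|+C\sqrt{\mc E}.
\]
Since also $\eps\|H(\varphi)\|_1\le\alpha N$, it follows that $|u^\eps|\,\|S\|_1/N\le C(\mc E+c^2)$.

Let $G$ be the Green function of $\T$ with zero mean, so that $G(x,y)=\frac1{2\pi}\log(|\T|^{1/2}/|x-y|)+O(1)$. Put $\|f\|_*^2:=\frac1{mN}\iint G(x,y)f(x)f(y)$. Poincar\'e's inequality and \eqref{eq:pointwise} give $\|\varphi-\chi\|_*^2+\|H(\varphi)-\chi\|_*^2\le C\mc E$. As $G\ge-C$, $|S|\le CH(\varphi)$ and $N\le m$,
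\[
\|S\|_*^2\le C\|H(\varphi)\|_*^2+\frac C{mN}\|H(\varphi)\|_1^2\le CQ,\qquad Q:=\mc E+c^2+\|\varphi\|_*^2.
\]
We also have $\frac1N|\int(\mu-u^\eps)S|\le\sqrt{\mc D(\mu)}\,\|S\|_*$ and $\|\dot\varphi\|_*\le\sqrt{\mc D(\mu)}+\|S\|_*$. Hence \eqref{eq:EB} yields $\dot Q+\frac12\mc D(\mu)\le CQ$. The indicator function of the initial discs has squared seminorm at most $C+CN\log(2N)/\Lambda$, so $Q(0)\le C$ by \eqref{eq:data}. Gr\"onwall's lemma gives all the bounds except the one on $\mc D(\sigma)$, which follows by testing the nutrient equation with $\sigma$.

It remains to prove the inequality in \eqref{eq:bulk}. By \eqref{eq:pointwise}, $|\{|\varphi|>\lambda\}|\le CN$, and thus $\frac1N\int_{\{|\varphi|\le\lambda\}}\varphi=\alpha u^\eps+o(1)$. On $\{|\varphi|\le\lambda\}$ we have $e\ge(1-\lambda)^2\varphi^2/(2\eps)$, and we conclude by the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Cells}
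For $z\in\T$, the \emph{cell} $z$ is the disc $B_z:=B(z,\ell)$. We also use the slightly smaller discs $B_z^k:=B(z,\ell-k\ell\Lambda^{-5})$, $k=1,2,3$. For a quantity $q_z$ depending on the cell we put
\[
\av q:=\frac1{N\pi\ell^2}\int_\T q_z\d z,\qquad\text{so that}\qquad\av{\int_{B_z}f}=\frac1N\int_\T f,\qquad\av1=\frac\alpha{\pi\rho^2}.
\]
The \emph{weight} of a set $Z$ of cells is $\av{\one_Z}$. We often omit the index $z$.

We equip $H_0^1(B_z)$ with the product $(f,g):=m\int\nabla f\cdot\nabla g$ and its norm $\|\cdot\|$. Let $\KK f\in H_0^1(B_z)$ solve $-m\Delta\KK f=f$, so that $(\KK f,g)=\int_{B_z}fg$. Every $f\in H^1(\T)$ splits on $B_z$ as $f=f^\circ+f^h$, with $f^\circ\in H^1_0(B_z)$ and $f^h$ harmonic, and $\av{\|f^\circ\|^2}\le\mc D(f)$. The main quantities attached to a cell are
\[
\phi:=\KK\varphi,\quad V:=\|\phi\|,\quad M:=\int_{B_z}\chi,\quad E:=\int_{B_z}e_I,\quad d:=(E-2\kappa\sqrt V)^+.
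\]
We call $d$ the \emph{deficit} of the cell.

The kernel $k$ of $\KK$ is nonnegative. Comparing it with the Green functions of $B(y,2\ell)$ and of $B(y,\dist(y,\partial B_z))$, we find
\begin{equation}\label{eq:kernel}
k(x,y)=1-\frac{\log|x-y|}\Lambda+O\Big(\frac{\log\Lambda}\Lambda\Big)\qquad\text{for }x\in B_z,\ y\in B_z^1.
\end{equation}
The upper bound holds for all $y\in B_z$.

\begin{lemma}\label{lem:potential}
The following facts hold in every cell.
\begin{itemize}
\item[(i)] If $|f|\le C$ and $\int_{B_z}|f|\le CN$, then $\|\KK f\|\le\int_{B_z}|f|+o(1)$. If moreover $f$ vanishes outside a subset of $B_z^1$ of bounded area and of diameter at most $\Lambda$, then $\|\KK f\|=|\int f|+o(1)$.
\item[(ii)] If $|f|\le|\varphi-\chi|+|H(\varphi)-\chi|$, then $\|\KK f\|=o(1)$. In particular $V\le M+o(1)$.
\item[(iii)] If $f\in H^1(\T)$ and $\|g\|_1\le CN$, then
\[
\sup_{B_z^1}|f^h-[f]|+\av{\int_{B_z}|g|\,|f^h-[f]|}\le o(1)\sqrt{\mc D(f)}.
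\]
\end{itemize}
\end{lemma}
\begin{proof}
Part (i) follows from $\|\KK f\|^2=\iint k(x,y)f(x)f(y)$, \eqref{eq:kernel} and \eqref{eq:N}. For (ii), Poincar\'e's inequality and \eqref{eq:pointwise} give $\|\KK f\|^2\le C\ell^2\|f\|_2^2/m\le CN/\Lambda$.

For (iii), $f^h(z)$ is the mean of $f$ on $\partial B_z$. Integrating along rays, we see that it differs from $[f]$ by at most $C\sqrt{\log(2N)}\,\|\nabla f\|_2$. Expanding $f^h$ in a Fourier series then gives
\[
|f^h(x)-[f]|^2\le C\Big(\log(2N)+\log\frac\ell{\ell-|x-z|}\Big)\frac N\Lambda\mc D(f).
\]
The second logarithm is at most $5\log\Lambda$ on $B_z^1$, and its mean over $z\in B(x,\ell)$ is a constant. We conclude by \eqref{eq:N} and Fubini's theorem.
\end{proof}

We say that a cell is \emph{good} at time $t$ if $\int_{B_z\setminus B_z^3}(e_I+\chi)\le1/\Lambda$. By Chebyshev's inequality, the other cells have weight at most $C\Lambda^{-4}$. In every cell $E,M,V\le CN\le\Lambda$. So the cells which are not good contribute $o(1)$ to the average of any quantity bounded by $C(1+E+M+V)^2$.

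\begin{lemma}\label{lem:components}
In a good cell there is a set $A\subset B_z^2$ with
\begin{equation}\label{eq:A}
\int_{B_z}|\chi-\one_A|=o(1),\qquad\gamma\Per A\le E+o(1).
\end{equation}
Its components $A_j$ have diameter at most $\Lambda$. Let $a_1\ge a_2\ge\dots$ be their areas and $\Sigma:=\sum_{j\ge2}\sqrt{a_j}$. Then
\begin{gather}
\Big(\sum_ja_j^2\Big)^{1/2}\le V+o(1),\qquad\kappa\Sigma\le E-2\kappa\sqrt V+o(1),\label{eq:Sigma}\\
M-V\le\sum_{j\ge2}a_j+o(1)\le\sqrt{a_1}\,\Sigma+o(1).\label{eq:MV}
\end{gather}
In particular $d=E-2\kappa\sqrt V+o(1)$.
\end{lemma}
\begin{proof}
Since $e\ge\sqrt{2F(\varphi)}|\nabla\varphi|$, the coarea formula provides $\tau\in(\lambda,1-\lambda)$ with $(\gamma-\lambda^2)\Per(\{\varphi>\tau\};B_z)\le E$. By \eqref{eq:pointwise}, the sets $\{\varphi>\tau\}$ and $\{\varphi>\frac12\}$ differ by an area of at most $C\sqrt\eps N$. As the cell is good, some circle with center $z$ in $B_z^2\setminus B_z^3$ meets $\{\varphi>\tau\}$ in a set of length $o(1)$. Let $A$ be the part of $\{\varphi>\tau\}$ inside this circle. Then \eqref{eq:A} holds, and $\diam A_j\le CN\le\Lambda$.

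Lemma~\ref{lem:potential} gives $\|\phi-\KK\one_A\|=o(1)$. Since $k\ge0$, and $k\ge1-C\log\Lambda/\Lambda$ on $A_j\times A_j$, we obtain the first inequality in \eqref{eq:Sigma}, and with it \eqref{eq:MV}. Next, $|A|\le a_1+\sqrt{a_1}\,\Sigma$, so $\sqrt V\le\sqrt{a_1}+\Sigma/2+o(1)$. The isoperimetric inequality for each $A_j$ gives $2\kappa(\sqrt{a_1}+\Sigma)\le E+o(1)$. Together they prove the second inequality in \eqref{eq:Sigma}.
\end{proof}

A cell may contain several large components, and then $M-V$ is not small compared with $d$. To control this case we measure the distance of $\phi$ from the potential of one nodule in its initial position. We call a cell \emph{occupied} if $B_z^3$ contains one of the $x_i$, necessarily unique, and in that case we set
\[
v_z:=v_i,\qquad\zeta:=\tfrac1\pi\KK\one_{B(x_i,1)},\qquad\text{so that }\|\zeta\|=1+o(1).
\]
In the other cells $v_z:=0$ and $\zeta:=0$. Fix $C_0\ge1$ which bounds both $|u^\eps|$ and $(|c|+\av V)/\alpha$, put $b:=C_0^3/\kappa^2+\PP$, and define
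\[
Y(t):=\min\big\{\|\phi(t)-a\zeta\|^2:\ 0\le a\le v_*\exp(bt)\big\}.
\]
With $\overline V:=3v_*\exp(bT)$ we have
\begin{equation}\label{eq:VY}
V\le\overline V+\sqrt Y,\qquad\text{and}\qquad V\le2\sqrt Y\ \text{ if }V\ge\overline V\text{ or }\zeta=0.
\end{equation}
Finally, let $\bar\sigma\in[0,1]$ be the mean of $\sigma$ on $B_z\cap\{\varphi>\frac12\}$, with $\bar\sigma:=0$ if $M=0$, and put $r:=\KK(\sigma H(\varphi))-\bar\sigma\phi$. Since $k\ge0$, we have $\|r\|\le2V+o(1)$.

\begin{lemma}\label{lem:coercive}
For every $\eta\in(0,1)$ there is $C_\eta$ such that, in good cells,
\[
M-V\le\eta\,d+C_\eta Y+o(1),\qquad\|r\|^2\le C(d+Y)+o(1).
\]
\end{lemma}
\begin{proof}
By \eqref{eq:Sigma}, it suffices to prove the first inequality with $2\eta\Sigma$ in place of $\eta d$. If $a_2<\eta^2$ it follows from \eqref{eq:MV}. Otherwise $\Sigma\ge\eta$. Let $A'$ be the union of the components of area at least $\eta^2$. Then
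\[
M\le|A'|+\eta\Sigma+o(1),\qquad|A'|\le\eta^{-2}\sum_ja_j^2\le2\eta^{-2}V^2.
\]
By \eqref{eq:VY} we may assume that $V\le\overline V$ and that the cell is occupied by some $x_i$. Fix $\theta\in(0,1)$ with $2\theta\eta^{-2}\overline V^2\le\eta^2$.

Suppose first that $A'\subset B(x_i,\ell^\theta)$. On this disc $\zeta\ge1-\theta-o(1)$ by \eqref{eq:kernel}. Therefore
\[
V\ge(\phi,\zeta)-o(1)\ge(1-\theta)|A'|-o(1)\ge|A'|-\eta\Sigma-o(1),
\]
as required. Suppose now that $A'$ contains a point $y$ with $|y-x_i|\ge\ell^\theta$. Let $\xi$ equal $1$ on $B(y,\Lambda)$, vanish outside $B(y,\ell^{\theta/2})$ and be harmonic in between. Then $\|\xi\|^2=2/\theta+o(1)$, $(\zeta,\xi)=0$ and $(\phi,\xi)\ge\eta^2-o(1)$. Hence $Y\ge\theta\eta^4/4$, and so $|A'|\le C_\eta Y$.

For the second inequality we may again assume $V\le\overline V$. Then $a_1\le C$, and $a':=\sum_{j\ge2}a_j\le Cd+o(1)$. The function $f:=\chi(\sigma-\bar\sigma)$ has zero integral on $B_z$, and $\|r-\KK f\|=o(1)$. Both $\int_{B_z\setminus A_1}|f|$ and $|\int_{A_1}f|$ are at most $a'+o(1)$. Lemma~\ref{lem:potential}(i) gives $\|r\|\le2a'+o(1)$. Since also $\|r\|\le C$, the claim follows.
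\end{proof}

\subsection{A virial identity}
Given $K\ge1$, we call a cell \emph{$K$-regular} at time $t$ if it is good and
\[
\int_{B_z}\big(e+m|\nabla\mu|^2\big)\d x+\mc D(\mu)\le K.
\]
The remaining cells have weight at most $C(1+\mc D(\mu))/K+o(1)$. The next lemma is the only form of the Gibbs--Thomson law that we need.

\begin{lemma}\label{lem:virial}
For fixed $K$ and almost every $t$, in $K$-regular cells
\[
(\mu^\circ,\phi)=\tfrac12E-u^\eps M+o(1).
\]
\end{lemma}
\begin{proof}
In this proof constants may depend on $K$. By \eqref{eq:A} and the isoperimetric inequality, $M\le C$. Lemma~\ref{lem:potential} gives $\mu^h=u^\eps+o(1)$ on $B_z^1$ and
\[
(\mu^\circ,\phi)=\int_{B_z^2}\chi\mu^\circ+o(1)=\int_{B_z^2}\chi\mu-u^\eps M+o(1).
\]
So we have to show that $2\int_{B_z^2}\chi\mu=\int_{B_z^2}e_I+o(1)$.

\emph{Step 1: local estimates.} Let $y\in B_z^2$ and let $R\ge1$ be fixed. We have $\int_{B_z}|\nabla\mu|^2=o(1)$ and $|\int_{B(y,1)}\mu^\circ|\le\|\mu^\circ\|\,\|\KK\one_{B(y,1)}\|\le C$. Hence $\mu$ is bounded in $H^1(B(y,R))$, and so in $L^4(B(y,R))$.

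Suppose that $\psi\ge0$ is continuous, is bounded in $L^2(B(y',\frac12))$ for some $y'\in B(y,R)$, and satisfies $-\eps^2\Delta\psi+\psi/2\le\eps|\mu|$ there. The fundamental solution of $-\eps^2\Delta+\frac12$ has $L^{4/3}$ norm $C\eps^{-1/2}$ and is exponentially small away from its pole. Testing with a cutoff of it gives
\begin{equation}\label{eq:comparison}
\psi(y')\le C\sqrt\eps.
\end{equation}
By Kato's inequality this applies to $\psi=(|\varphi|-2)^+$. Thus $\varphi$ is bounded on $B(y,R)$ and Theorem~A is available. It also applies to $\psi=|\varphi|$ if $|\varphi|\le\frac1{10}$ on $B(y',\frac12)$.

Next, let $h(\tau):=\max(\tau,-\lambda)$ for $\tau\le\lambda$, let $h:=0$ on $[\frac12,\infty)$, and let $h$ be affine on $[\lambda,\frac12]$. Then $|h|\le\lambda$, $h'\ge-C\lambda$ and $F'h\ge0$, while $h'=1$ and $F'h\ge F$ on $(-\lambda,\lambda)$. Testing the definition of $\mu$ with a cutoff of $h(\varphi)$ yields
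\begin{equation}\label{eq:tail}
\int_{B(y,R)}(e-e_I)\d x\le C\lambda.
\end{equation}

\emph{Step 2: clusters.} Let $Z:=B_z^2\cap\{|\varphi|>\lambda\}$. We claim that there is $\eta_0>0$ such that, for small $\eps$,
\[
\int_{B(y,1)}(e_I+\chi)\ge\eta_0\qquad\text{for all }y\in Z.
\]
Otherwise this integral tends to zero along a sequence. By \eqref{eq:tail} and Theorem~A(ii), we eventually have $|\varphi|\le\frac1{10}$ on $B(y,\frac12)$. Then \eqref{eq:comparison} contradicts $|\varphi(y)|>\lambda$.

So $Z$ is covered by a bounded number of discs of radius $2$. Since the cell is good, $Z$ lies within distance $1$ of $B_z^3$. Merging nearby discs, we cover $Z$ by boundedly many discs $B(y_k,R)$ with $R\le C$, such that the $B(y_k,3R)$ are disjoint and contained in $B_z^2$.

\emph{Step 3: dilation.} We use \eqref{eq:stress} with a field $\Xi$ equal to $x-y_k$ on $B(y_k,R)$ and supported in $B(y_k,2R)$. By \eqref{eq:tail} and Theorem~A(i), the left-hand side is
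\[
\int_{B(y_k,R)}\frac2\eps F(\varphi)+o(1)=\int_{B(y_k,R)}e_I+o(1).
\]
Since $\varphi-\chi$ and $\nabla\mu$ tend to zero in $L^2(B_z)$, the right-hand side is $2\int_{B(y_k,R)}\chi\mu+o(1)$. These errors are uniform, because the argument applies to every sequence of $K$-regular cells. Summing over $k$ concludes the proof.
\end{proof}

\section{The Lifshitz--Slyozov limit}\label{sec:limit}

\subsection{Estimate of the deficit}
Let $\delta\in(0,1)$. The constants $C$ below do not depend on $\delta$, while the terms $o(1)$ may. We define
\[
U:=\frac1\alpha\big(c-\av{(V-\delta)^+}\big),\qquad\mc G:=\mc E-2\kappa\av{(\sqrt V-\sqrt\delta)^+}-\frac\alpha2U^2,\qquad\mc R:=\av{d+Y}.
\]
Up to the truncation, $\mc G$ is the excess of the energy over that of a state with the same mass and one disc of area $V$ in each cell. In every cell we put
\[
j:=\Big(U-\frac\kappa{\sqrt V}\Big)\one_{\{V>\delta\}},\qquad g:=\PP\bar\sigma-\AA,\qquad w:=\mu^\circ+\frac jV\phi,
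\]
where $j/V:=0$ if $V\le\delta$. Since $|U|\le C_0$, the rate $\omega:=j/V+g$ satisfies $\omega\le b$. Applying $\KK$ to the equation for $\varphi$, we obtain
\begin{equation}\label{eq:phidot}
\dot\phi=-\mu^\circ+\KK S=\omega\phi-w+r',\qquad r':=\KK S-g\phi.
\end{equation}
Here $\|r'-\PP r\|=o(1)$, so $\av{\|r'\|^2}\le C\mc R+o(1)$ by Lemma~\ref{lem:coercive}.

\begin{prop}\label{prop:deficit}
We have
\[
\sup_{[0,T]}\big(|\mc G|+\mc R\big)+\int_0^T\av{\|w\|^2}\d t\le C\sqrt\delta+o(1).
\]
\end{prop}
\begin{proof}
\emph{Step 1: coercivity.} By \eqref{eq:bulk}, $\alpha(U-u^\eps)=\av{M-(V-\delta)^+}+o(1)$. Lemmas~\ref{lem:potential}(ii) and \ref{lem:coercive} give
\begin{equation}\label{eq:Uu}
-o(1)\le\alpha(U-u^\eps)\le\eta\av d+C_\eta\av Y+C\delta+o(1).
\end{equation}
By \eqref{eq:bulk} and Lemma~\ref{lem:components}, $\mc G\ge\av d-C|U-u^\eps|-o(1)$. We fix $\eta$ small and then $\Theta$ large, both independent of $\delta$, and find
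\begin{equation}\label{eq:coercive}
\mc F:=\mc G+\Theta\av Y\ge\tfrac12\mc R-C\delta-o(1).
\end{equation}

\emph{Step 2: initial time.} Let $f$ be the difference between $\chi(0)$ and the indicator function of $\bigcup_i\D(x_i,v_i)$. By Lemma~\ref{lem:potential}(i) and \eqref{eq:data2},
\[
\av{\|\KK f\|^2}\le\frac2N\|f\|_1^2+o(1)=o(1).
\]
In a cell occupied by $x_i$, the same lemma gives $\|\KK\one_{\D(x_i,v_i)}-v_i\zeta\|=o(1)$. Each cell meets at most one initial disc, and the unoccupied cells which meet one have weight $o(1)$. Therefore
\begin{equation}\label{eq:initial}
\av{\|\phi(0)-v_z\zeta\|^2}=o(1).
\end{equation}
With \eqref{eq:data} this implies $\av{Y(0)}=o(1)$, $U(0)=u_0+O(\delta)+o(1)$ and $\mc F(0)\le C\sqrt\delta+o(1)$.

\emph{Step 3: the derivative of $\mc G$.} By Lemma~\ref{lem:potential}(iii),
\[
\frac1N\int_\T\mu S=\av{(\mu^\circ,\KK S)}+u^\eps\dot c+o(1)\sqrt{\mc D(\mu)}.
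\]
We insert this in \eqref{eq:EB} and use $\av{\|\mu^\circ\|^2}\le\mc D(\mu)$. For almost every $t$ we get
\[
\dot{\mc G}\le\av{(\mu^\circ,\dot\phi)+j\dot V}+(u^\eps-U)\dot c+o(1)\sqrt{\mc D(\mu)}.
\]
Since $V\dot V=(\phi,\dot\phi)$, the averaged quantity is $(w,\dot\phi)$. By \eqref{eq:phidot}, \eqref{eq:Uu} and $|\dot c|\le C$,
\begin{equation}\label{eq:Gdot}
\dot{\mc G}\le-\tfrac78\av{\|w\|^2}+\av{\omega\,(w,\phi)}+C\mc R+C\delta+o(1)(1+\mc D(\mu)).
\end{equation}

\emph{Step 4: the singular term.} The factor $\omega$ can be of order $-\delta^{-3/2}$. Let $K:=\delta^{-2}$, and consider a $K$-regular cell. If $V>\delta$, Lemma~\ref{lem:virial} gives
\begin{equation}\label{eq:key}
(w,\phi)=\tfrac12d-u^\eps(M-V)+(U-u^\eps)V+o(1).
\end{equation}
If $V\le\delta$, the same holds with an additional error $O(\sqrt\delta)$. In both cases Lemma~\ref{lem:coercive} yields
\[
|(w,\phi)|\le C(d+Y)+|U-u^\eps|V+C\sqrt\delta+o(1).
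\]
Let $\underline V:=(\kappa/4C_0)^2$. If $V\le\delta$ or $V\ge\underline V$, then $|\omega|\le C$. Suppose instead that $\delta<V<\underline V$. Then $j\le0$. Moreover, by \eqref{eq:Sigma} and \eqref{eq:MV},
\[
|u^\eps(M-V)|\le\frac{C_0\sqrt{\underline V}}\kappa\,d+o(1)=\tfrac14d+o(1).
\]
Together with the lower bound in \eqref{eq:Uu}, identity \eqref{eq:key} now shows that $(w,\phi)\ge-o(1)$. Hence $\frac jV(w,\phi)\le o(1)$. In all $K$-regular cells we have therefore
\[
\omega\,(w,\phi)\le C|(w,\phi)|+o(1).
\]

In the other cells we use only Young's inequality and \eqref{eq:VY}:
\[
\omega\,(w,\phi)\le\tfrac18\|w\|^2+C(j^2+V^2)\le\tfrac18\|w\|^2+CY+C/\delta.
\]
Their weight is at most $C\delta^2(1+\mc D(\mu))+o(1)$. Averaging, and using \eqref{eq:Uu} and $\av V\le C$, we turn \eqref{eq:Gdot} into
\begin{equation}\label{eq:Gdot2}
\dot{\mc G}\le-\tfrac34\av{\|w\|^2}+C\mc R+\big(C\sqrt\delta+o(1)\big)(1+\mc D(\mu)).
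\end{equation}

\emph{Step 5: the derivative of $Y$.} Let $a$ be a minimizer in the definition of $Y(t)$. By minimality, $a\,(\phi-a\zeta,\zeta)\ge0$. The function $Y$ is absolutely continuous, and $a\exp(b(t'-t))$ is admissible at every time $t'$. Thus, for almost every $t$,
\begin{align*}
\tfrac12\dot Y&=(\phi-a\zeta,\dot\phi-ba\zeta)\\
&=\omega Y+(\omega-b)\,a\,(\phi-a\zeta,\zeta)+(\phi-a\zeta,r'-w)\le bY+\sqrt Y\big(\|r'\|+\|w\|\big).
\end{align*}
Adding this to \eqref{eq:Gdot2} and using Young's inequality, we arrive at
\[
\dot{\mc F}+\tfrac12\av{\|w\|^2}\le C\mc R+\big(C\sqrt\delta+o(1)\big)(1+\mc D(\mu)).
\]
We conclude by \eqref{eq:coercive}, Step 2, Lemma~\ref{lem:bounds} and Gr\"onwall's lemma.
\end{proof}

\subsection{Compactness}
We now let $\delta=\delta_\eps$ tend to zero so slowly that, by Proposition~\ref{prop:deficit} and Lemma~\ref{lem:coercive},
\begin{equation}\label{eq:vanish}
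\sup_{[0,T]}\Big(|\mc G|+|U-u^\eps|+\av{d+Y+|M-V|+\|r\|^2}\Big)+\int_0^T\av{\|w\|^2}\d t\to0.
\end{equation}
By \eqref{eq:phidot},
\begin{equation}\label{eq:Vdot}
|\dot V|\le\|\mu^\circ\|+C(V+1).
\end{equation}
Hence $U$ is bounded in $H^1(0,T)$. Integrating \eqref{eq:diffuse} over $\T$ and using \eqref{eq:pointwise} and \eqref{eq:vanish}, we obtain
\begin{equation}\label{eq:means}
\dot c=\av{\PP\bar\sigma V-\AA V}+o(1),\qquad\alpha\beta\dot s^\eps=-\CC\av{\bar\sigma V}+o(1).
\end{equation}
So, along a subsequence, $u^\eps\to u$ and $s^\eps\to s$ uniformly on $[0,T]$, with $u,s$ continuous. Let $X$ be the flow of $(u,s)$, and put $X_z:=X(\cdot,v_z)$.

\begin{prop}\label{prop:compactness}
Along this subsequence, uniformly in $t\in[0,T]$,
\[
\av{|V(t)-X_z(t)|}\to0,\qquad\av{\Big|\int_0^t\big(\bar\sigma V-n(X_z,s)\big)\d\tau\Big|}\to0.
\]
\end{prop}
\begin{proof}
By \eqref{eq:VY} and \eqref{eq:vanish}, $\av{V^2}$ is bounded. It is therefore enough to show that
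\[
q_z:=\sup_{t\le T}\Big(|V(t)-X_z(t)|+\Big|\int_0^t\big(\bar\sigma V-n(X_z,s)\big)\d\tau\Big|\Big)
\]
tends to zero in measure, with respect to the weight. If it does not, then along a further subsequence $q_z\ge\eta>0$ on a set of weight at least $\eta$. We use Chebyshev's inequality with \eqref{eq:initial}, \eqref{eq:vanish} and Lemmas~\ref{lem:bounds} and \ref{lem:potential}(iii). It allows us to choose cells $z=z_\eps$ in this set for which $\int_0^T(\|\mu^\circ\|^2+\|\sigma^\circ\|^2)\d t$ is bounded and
\[
|V(0)-v_z|+\int_0^T\Big(\|w\|^2+\|r\|^2+Y+|M-V|+\int_{B_z}\chi|\sigma^h-s^\eps|\Big)\d t\to0.
\]
By \eqref{eq:Vdot}, $V$ is bounded in $H^1(0,T)$. We may assume that $V\to V_\infty$ uniformly and $v_z\to v=V_\infty(0)$. If the cells are not occupied, then $Y=V^2$ and $X_z=0$, so $q_z\to0$, a contradiction. We may thus assume that they are occupied. Then $\|\phi-V\zeta\|\to0$ in $L^2(0,T)$.

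Let $\sigma_\infty$ and $\varsigma$ be weak limits in $L^2(0,T)$ of $\bar\sigma$ and of $(\sigma^\circ,\zeta)$. Testing the nutrient equation with $\zeta$ gives
\[
\beta\eps\frac{\mathrm d}{\mathrm dt}\int_{B_z}\sigma\zeta+(\sigma^\circ,\zeta)=-\CC(\bar\sigma\phi+r,\zeta).
\]
Since $0\le\eps\int\sigma\zeta\le C\eps\ell^2/m\to0$, the limit is $\varsigma=-\CC\sigma_\infty V_\infty$. On the other hand,
\[
\bar\sigma M=(\sigma^\circ,\KK\chi)+\int_{B_z}\chi\sigma^h,\qquad\text{whence}\qquad\sigma_\infty V_\infty=(\varsigma+s)V_\infty.
\]
Eliminating $\varsigma$, we find $\sigma_\infty V_\infty=n(V_\infty,s)$.

Where $V>\delta$, equation \eqref{eq:phidot} gives
\[
\dot V=U-\kappa V^{-1/2}+\PP\bar\sigma V-\AA V+(r'-w,\phi/V).
\]
So $V_\infty$ solves \eqref{eq:ODE} wherever it is positive, which means that $V_\infty=X(\cdot,v)$. By Proposition~\ref{prop:unique}, also $X_z\to X(\cdot,v)$ uniformly. Hence $q_z\to0$, again a contradiction.
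\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
The cells occupied by a given $x_i$ have weight $(1-o(1))/N$. Hence $\av{f(v_z)}\to\int f\d\nu_0$ for every continuous $f$ with $f(0)=0$, uniformly on bounded equicontinuous families. Moreover $\alpha u^\eps=c-\av V+o(1)$. By Proposition~\ref{prop:compactness} and \eqref{eq:data}, we can pass to the limit in the integrated form of \eqref{eq:means}, and we obtain \eqref{eq:balance}. Thus $(u,s)$ is a solution of \eqref{eq:LS} on $[0,T]$. By Proposition~\ref{prop:unique} it depends neither on the subsequence nor on $T$. This proves existence, uniqueness and (II). Statement (III) follows from $\mc G\to0$, Proposition~\ref{prop:compactness} and the definition of $\mc G$.

To prove (I), fix $t$ and let
\[
\Delta_z:=\min_{y\in\overline{B_z}}\big|\big(B_z\cap\{\varphi>\tfrac12\}\big)\,\triangle\,\D(y,X_z)\big|.
\]
In a good cell, the set $A$ of Lemma~\ref{lem:components} satisfies $\gamma(\Per A-2\sqrt{\pi|A|})\le d+o(1)$. The optimal center in \eqref{eq:FMP} can be taken in $\overline{B_z}$, by projection. If $M\le X_z+1$, we deduce
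\[
\Delta_z\le|M-X_z|+C\sqrt d+o(1).
\]
If $M>X_z+1$, then simply $\Delta_z\le M+X_z\le C|M-X_z|$. By \eqref{eq:vanish} and Proposition~\ref{prop:compactness}, $\av{\Delta_z}=o(1)$.

For each $i$ the set $B(x_i,\ell/2)$ has weight $1/(4N)$ and consists of cells occupied by $x_i$. So we can choose $z_i$ in it with $\sum_i\Delta_{z_i}=o(N)$. Let $y_i^\eps(t)$ be the corresponding optimal centers. The cells $B_{z_i}$ are disjoint, and the area of $\{\varphi>\frac12\}$ outside them is
\[
N\mc M-\sum_iM_{z_i}\le N\mc M-\sum_iX(t,v_i)+\sum_i\Delta_{z_i}=o(N),
\]
because $\mc M=\av M=\frac1N\sum_iX(t,v_i)+o(1)$. All these estimates are uniform in $t$, and (I) follows.\qed

\begin{thebibliography}{99}

\bibitem{ABC} {\sc N.~D. Alikakos, P.~W. Bates, and X. Chen}, {\em Convergence of the Cahn--Hilliard equation to the Hele-Shaw model}, Arch. Rational Mech. Anal., 128 (1994), pp.~165--205.

\bibitem{AF} {\sc N.~D. Alikakos and G. Fusco}, {\em Ostwald ripening for dilute systems under quasistationary dynamics}, Comm. Math. Phys., 238 (2003), pp.~429--479.

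\bibitem{AFK} {\sc N.~D. Alikakos, G. Fusco, and G. Karali}, {\em Ostwald ripening in two dimensions: the rigorous derivation of the equations from the Mullins--Sekerka dynamics}, J. Differential Equations, 205 (2004), pp.~1--49.

\bibitem{ACMM} {\sc L. Ambrosio, V. Caselles, S. Masnou, and J.-M. Morel}, {\em Connected components of sets of finite perimeter and applications to image processing}, J. Eur. Math. Soc., 3 (2001), pp.~39--92.

\bibitem{BGLN} {\sc G. Bellettini, M.~S. Gelli, S. Luckhaus, and M. Novaga}, {\em Deterministic equivalent for the Allen--Cahn energy of a scaling law in the Ising model}, Calc. Var. Partial Differential Equations, 26 (2006), pp.~429--445.

\bibitem{CCELM} {\sc E.~A. Carlen, M.~C. Carvalho, R. Esposito, J.~L. Lebowitz, and R. Marra}, {\em Droplet minimizers for the Cahn--Hilliard free energy functional}, J. Geom. Anal., 16 (2006), pp.~233--264.

\bibitem{Chen} {\sc X. Chen}, {\em Global asymptotic limit of solutions of the Cahn--Hilliard equation}, J. Differential Geom., 44 (1996), pp.~262--311.

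\bibitem{CLY} {\sc J.~G. Conlon, E.~H. Lieb, and H.-T. Yau}, {\em The $N^{7/5}$ law for charged bosons}, Comm. Math. Phys., 116 (1988), pp.~417--448.

\bibitem{CNO} {\sc S. Conti, B. Niethammer, and F. Otto}, {\em Coarsening rates in off-critical mixtures}, SIAM J. Math. Anal., 37 (2006), pp.~1732--1741.

\bibitem{FTW} {\sc M. Fei, T. Tao, and W. Wang}, {\em Sharp interface limit of a diffuse interface model for tumor-growth}, arXiv:1708.07468.

\bibitem{FHLS} {\sc J. Fischer, S. Hensel, T. Laux, and T.~M. Simon}, {\em A weak-strong uniqueness principle for the Mullins--Sekerka equation}, arXiv:2404.02682.

\bibitem{FMP} {\sc N. Fusco, F. Maggi, and A. Pratelli}, {\em The sharp quantitative isoperimetric inequality}, Ann. of Math., 168 (2008), pp.~941--980.

\bibitem{GLR} {\sc H. Garcke, K.~F. Lam, and E. Rocca}, {\em Optimal control of treatment time in a diffuse interface model of tumor growth}, Appl. Math. Optim., 78 (2018), pp.~495--544.

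\bibitem{GLSS} {\sc H. Garcke, K.~F. Lam, E. Sitka, and V. Styles}, {\em A Cahn--Hilliard--Darcy model for tumour growth with chemotaxis and active transport}, Math. Models Methods Appl. Sci., 26 (2016), pp.~1095--1148.

\bibitem{GC} {\sc K. Glasner and R. Choksi}, {\em Coarsening and self-organization in dilute diblock copolymer melts and mixtures}, Physica D, 238 (2009), pp.~1241--1255.

\bibitem{IKS} {\sc K. Iwata, K. Kawasaki, and N. Shigesada}, {\em A dynamical model for the growth and size distribution of multiple metastatic tumors}, J. Theoret. Biol., 203 (2000), pp.~177--186.

\bibitem{KO} {\sc R.~V. Kohn and F. Otto}, {\em Upper bounds on coarsening rates}, Comm. Math. Phys., 229 (2002), pp.~375--395.

\bibitem{LS} {\sc I.~M. Lifshitz and V.~V. Slyozov}, {\em The kinetics of precipitation from supersaturated solid solutions}, J. Phys. Chem. Solids, 19 (1961), pp.~35--50.

\bibitem{N99} {\sc B. Niethammer}, {\em Derivation of the LSW-theory for Ostwald ripening by homogenization methods}, Arch. Rational Mech. Anal., 147 (1999), pp.~119--178.

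\bibitem{NO1} {\sc B. Niethammer and F. Otto}, {\em Domain coarsening in thin films}, Comm. Pure Appl. Math., 54 (2001), pp.~361--384.

\bibitem{NO2} {\sc B. Niethammer and F. Otto}, {\em Ostwald ripening: the screening length revisited}, Calc. Var. Partial Differential Equations, 13 (2001), pp.~33--68.

\bibitem{NP} {\sc B. Niethammer and R.~L. Pego}, {\em Well-posedness for measure transport in a family of nonlocal domain coarsening models}, Indiana Univ. Math. J., 54 (2005), pp.~499--530.

\bibitem{RR} {\sc F. Riva and E. Rocca}, {\em A rigorous approach to the sharp interface limit for phase-field models of tumor growth}, arXiv:2402.19156.

\bibitem{Serfaty} {\sc S. Serfaty}, {\em Mean field limits of the Gross--Pitaevskii and parabolic Ginzburg--Landau equations}, J. Amer. Math. Soc., 30 (2017), pp.~713--768.

\bibitem{Stoth} {\sc B. Stoth}, {\em Convergence of the Cahn--Hilliard equation to the Mullins--Sekerka problem in spherical symmetry}, J. Differential Equations, 125 (1996), pp.~154--183.

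\bibitem{Ton} {\sc Y. Tonegawa}, {\em A diffused interface whose chemical potential lies in a Sobolev space}, Ann. Sc. Norm. Super. Pisa Cl. Sci., 4 (2005), pp.~487--510.

\bibitem{Wagner} {\sc C. Wagner}, {\em Theorie der Alterung von Niederschl\"agen durch Uml\"osen}, Z. Elektrochem., 65 (1961), pp.~581--591.

\bibitem{WLFC} {\sc S.~M. Wise, J.~S. Lowengrub, H.~B. Frieboes, and V. Cristini}, {\em Three-dimensional multispecies nonlinear tumor growth I: model and numerical method}, J. Theoret. Biol., 253 (2008), pp.~524--543.

\end{thebibliography}
\end{document}
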